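\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\wht}{\widehat}
\newcommand{\wtd}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{{\bf 1}}
\newcommand{\kl}{\operatorname{kl}}
\begin{document}

\begin{center}
{\bf A SHORT PROOF OF ASYMPTOTIC EFFICIENCY FOR SEQUENTIAL\\
CONTROL PROBLEMS WITH PRECEDENCE RELATIONS}

\medskip
Claude. Autonomous unpublished manuscript

\bigskip
{\bf Abstract}
\end{center}

A manager passes through several phases in a fixed order. Within each phase,
effort is divided among projects whose rewards follow Markov chains with a
common unknown parameter. Chan, Fuh and Hu proposed a strategy whose regret is
meant to attain an asymptotic lower bound. We give a short, self-contained
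proof, under their assumptions, that a simplified strategy attains this bound.
The regret analysis rests on one pathwise inequality for a likelihood ratio
statistic, and it treats finite and infinite parameter spaces together. The
original theorem needs a correction, because ties between projects can defeat
its strategy and can even rule out a strategy that is efficient everywhere.
Our strategy can be tuned to attain the original constant on any countable set
of parameter values. With one fixed tuning, it attains the constant wherever
the original strategy does. Examples show why the correction is needed.

\medskip\noindent
{\it AMS subject classifications.} Primary 62L05; secondary 60J05.

\section{Introduction}

A machine has $N$ units of time to spend on finitely many jobs. The jobs form
$I$ groups, and a group that has been left cannot be entered again. A job moves
as a Markov chain, and pays a reward, only while it is being processed. All the
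chains depend on one unknown parameter $\theta$. A strategy must decide how to
share time inside a group and when to leave it. Its regret $R_N(\theta)$ is the
mean reward lost through not knowing $\theta$.

The main result of Chan, Fuh and Hu (2007), hereafter CFH, is their Theorem~2;
we refer throughout to the arXiv version. It makes three assertions about a
strategy $\phi^*$. The initial estimate is accurate with high probability. The
expected time spent beyond the first optimal group is at most one. Finally,
$R_N(\theta)/\log N$ converges to the value $z(\theta,\ell)$ of a linear
program. The purpose of this paper is to reach these conclusions more simply.

The third assertion is false as printed, so it cannot be proved verbatim. It
fails for $\phi^*$ on a parameter space with three points (Example~2), and we
therefore modify the strategy. There is also a question of quantifiers. The
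proof in CFH fixes $\theta$ before it chooses a tuning sequence, whereas the
statement suggests one sequence for all $\theta$. Under the first reading we
prove all three assertions, with the same constant and no added hypothesis.
Under the second reading the third assertion can fail for {\em every} strategy
(Example~3). We then prove it at each $\theta$ where it holds for $\phi^*$.

Three changes make the proof short.
\begin{itemize}
\item We choose the cheapest allocation that suffices for every point of a
confidence set. There is no adjusted estimate and no estimate of the bad set,
and we never need the solution of the linear program to converge.
\item The apparently optimal jobs take part in that allocation, at no cost.
Testing then samples all surviving jobs equally, with no division into cases.
\item The test statistic has one factor for each job, bounded below by $1/2$.
It satisfies a lower bound valid for all sample sizes and all alternatives at
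once. This replaces the boundary-crossing calculations and Wald's equation for
Markov chains, and makes a separate treatment of finite parameter spaces
unnecessary.
\end{itemize}

The asymptotic theory starts with Lai and Robbins (1985). Bad sets come from
Agrawal, Teneketzis and Anantharam (1989), and Graves and Lai (1997) studied
controlled chains with compact parameter spaces. Order constraints with one job
per group were treated by Hu and Wei (1989) and Fuh and Hu (2000). The only
proof we know for the present model is that of CFH, which takes three lemmas
for Wald's equation from Chan, Fuh and Hu (2006). We keep their three stages
and their argument for the overshoot. For independent observations without
order constraints, see Lattimore and Szepesv\'ari (2017), Combes, Magureanu and
Proutiere (2017) and Dong and Ma (2022). The last is closest to our approach:
it also solves a capped program that includes the optimal decision, and then
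applies a likelihood ratio test. Mixture confidence sets go back to Robbins
(1970), products of mixtures over arms appear in Kaufmann and Koolen (2021), and
last exit times were used for sequential tests by Lai (1981). Boone (2025)
handles a discontinuous regret constant by a regularization, which plays a role
like that of our tolerance $\delta$. The category argument of Example~3 is
applied to a nonparametric bandit in arXiv:2612.15875, Appendix~C.

Section 2 sets out the model and Section 3 the lower bound. Section 4 gives the
strategy and the main theorem, and Section 5 contains the examples. Efficiency
is proved in Section 6. The Appendix proves the supporting facts and the bound
for the initial estimate.

\section{Preliminaries}

\subsection{The scheduling problem}

We denote jobs by $a,b$, and the group of job $a$ by $i(a)\in\{1,\dots,I\}$.
The parameter space $\Theta\subset{\bf R}^d$ is compact. Under $P_\theta$ the
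sequences $X_{a0},X_{a1},\dots$ are independent Markov chains. Chain $a$ has
kernel $P_a^\theta$, transition density $p_a(x,y;\theta)$ with respect to a
measure $Q$, stationary law $\pi_a^\theta$ and initial law $\nu_a^\theta$. As in
CFH, the initial laws are equivalent and $d\nu_a^\theta/d\nu_a^\lambda$ is
bounded uniformly in $\theta,\lambda$.

Let ${\cal F}_t$ be generated by the initial states and the first $t$
observations. A strategy, which may depend on $N$, chooses
${\cal F}_{t-1}$-measurable jobs $\phi_t$ with $i(\phi_t)$ nondecreasing. Our
strategy looks at $X_{a0}$ only when it processes $a$. Write $T_t(a)$ for the
number of observations from $a$ in the first $t$ steps, and put
\[
L_a(n;\theta)=\prod_{t=1}^n p_a(X_{a,t-1},X_{at};\theta).
\]

\subsection{The objective function}

For a reward function $g$, let $\mu_a(\theta)=\int g\,d\pi_a^\theta$ and
$\Delta_a(\theta)=\max_b\mu_b(\theta)-\mu_a(\theta)$. Job $a$ is optimal at
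$\theta$ if $\Delta_a(\theta)=0$. The regret is
\[
R_N(\theta)=\sum_a\Delta_a(\theta)E_\theta T_N(a).
\]
A strategy is {\em uniformly good} if $R_N(\theta)=o(N^\alpha)$ for all $\theta$
and all $\alpha>0$.

Let $\ell(\theta)$ be the first group containing an optimal job, and $J(\theta)$
the set of optimal jobs in that group. Let $S(\theta)$ consist of all other jobs
in groups $1,\dots,\ell(\theta)$, and put
$\Delta_0(\theta)=\min_{a\in S(\theta)}\Delta_a(\theta)>0$, with
$\min\emptyset=\infty$. We write
\[
\Theta_k=\{\lambda:\ell(\lambda)=k\},\qquad
\Theta_{<k}=\{\lambda:\ell(\lambda)<k\},\qquad
\Theta(a)=\{\lambda:a\in J(\lambda)\}.
\]

\subsection{The assumptions}

Let $\xi_a(x,y;\theta,\lambda)=\log[p_a(x,y;\theta)/p_a(x,y;\lambda)]$, with
$0/0=1$. The information number $I_a(\theta,\lambda)$ is the stationary mean of
$\xi_a(X_{a0},X_{a1};\theta,\lambda)$ under $\theta$, and is assumed finite. For
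each $x$ the laws $P_a^\theta(x,\cdot)$, $\theta\in\Theta$, are taken to be
equivalent; this is automatic under A5. Let ${\cal N}_r(\theta)$ be the open ball
of radius $r$ in $\Theta$, and $E_{\theta,x}$ the expectation for a chain started
at $x$. The assumptions of CFH are as follows.

\begin{itemize}
\item[A1.] Each $\mu_a$ is continuous. Each group is, at some parameter value,
the only group with an optimal job.
\item[A2.] If $\theta\ne\lambda$, then $\sum_{i(a)=1}I_a(\theta,\lambda)>0$. If
$i(a)<\ell(\theta)$, then $\inf_{\lambda\in\Theta(a)}I_a(\theta,\lambda)>0$.
\item[A3.] The chains are irreducible and aperiodic. There are a set $G_a$,
visited infinitely often a.s.\ from every state, a number $\alpha_a>0$ and a
probability measure $\varphi_a$ such that
$P_a^\theta(x,\cdot)\ge\alpha_a\varphi_a$ for $x\in G_a$.
\item[A4.] There are $\beta\in(0,1)$, $b_0>0$ and finite functions $V_a\ge1$,
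bounded on $G_a$, such that $|g|/V_a$ is bounded, $\nu_a^\theta(V_a)<\infty$ and
$P_a^\theta V_a\le(1-\beta)V_a+b_0\one_{G_a}$.
\item[A5.] For some $r_0>0$ and all $a,\theta,\lambda$,
\[
\sup_x\ V_a(x)^{-1}E_{\theta,x}\sup_{\lambda'\in{\cal N}_{r_0}(\lambda)}
\xi_a^2(X_{a0},X_{a1};\theta,\lambda')<\infty .
\]
Also, $\xi_a(x,y;\lambda,\lambda')\to0$ as $\lambda'\to\lambda$, for all
$x,y,\lambda$.
\end{itemize}
As in CFH, the objects $G_a,\alpha_a,\varphi_a,V_a,\beta,b_0$ do not depend on
$\theta$. The proof of efficiency uses A3--A5 through the next lemma, which is
proved in the Appendix.

\begin{lemma}\label{lem:basic}
Assume {\rm A3--A5}.

{\rm(a)} Each $I_a$ is lower semicontinuous on $\Theta\times\Theta$, and
continuous in its second argument.

{\rm(b)} Given $\theta$ and $\eps>0$, there is a random integer $\tau$ with
$P_\theta\{\tau>m\}=o(1/m)$ such that, $P_\theta$-a.s.,
\[
\Big|\log\frac{L_a(n;\theta)}{L_a(n;\lambda)}-nI_a(\theta,\lambda)\Big|\le\eps n
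\qquad\mbox{for all }a,\ \lambda\in\Theta\mbox{ and }n\ge\tau.
\]
\end{lemma}

Evidence against $\lambda$ has to be collected before group $\ell(\lambda)$ is
left. We therefore define
\[
K_a(\theta,\lambda)=I_a(\theta,\lambda)\one_{\{i(a)\le\ell(\lambda)\}}.
\]
By A1 the sets $\Theta_{<k}$ are closed. Hence $K_a$ is also lower semicontinuous
on $\Theta\times\Theta$.

\subsection{Bad sets}

For $\theta\in\Theta_\ell$, define
\begin{align*}
B(\theta)&=\{\lambda\in\Theta_\ell: J(\lambda)\cap J(\theta)=\emptyset,\
I_b(\theta,\lambda)=0\mbox{ for all }b\in J(\theta)\},\\
B^+(\theta)&=\{\lambda\in\Theta_\ell: J(\lambda)\not\subset J(\theta),\
I_b(\theta,\lambda)=0\mbox{ for all }b\in J(\theta)\}.
\end{align*}
The first is the bad set of CFH. If $I_b(\theta,\lambda)=0$, then $\pi_b^\theta$
is stationary for $P_b^\lambda$, so $\mu_b(\theta)=\mu_b(\lambda)$. Thus
$B^+(\theta)$ adds to $B(\theta)$ the points at which a further job ties with
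those of $J(\theta)$.

\section{A lower bound for the regret}

For $\theta\in\Theta_\ell$, let $z(\theta,\ell)$ be the infimum of
$\sum_{a\in S(\theta)}\Delta_a(\theta)w_a$ over all $w_a\ge0$ such that
\begin{equation}\label{lp}
\sum_{a\in S(\theta)}w_aK_a(\theta,\lambda)\ge1
\qquad\mbox{for all }\lambda\in\Theta_{<\ell}\cup B(\theta).
\end{equation}
This is the program of CFH, with its constraints written in one line. We call
$\theta$ {\em regular} if the infimum is unchanged when $B^+(\theta)$ replaces
$B(\theta)$. By Lemma~\ref{lem:basic}(a), this is so whenever $B^+(\theta)$ lies
in the closure of $B(\theta)$. In particular it is so when each group has one
job.

\begin{theorem}\label{thm:lower}
Assume {\rm A1--A3} and let $\theta\in\Theta_\ell$. Suppose that a strategy
satisfies
\begin{equation}\label{good}
N-\sum_{a\in J(\lambda)}E_\lambda T_N(a)=o(N^\alpha)
\qquad\mbox{for all }\lambda\in\Theta\mbox{ and }\alpha>0.
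\end{equation}
Then $\liminf_{N\to\infty}R_N(\theta)/\log N\ge z(\theta,\ell)$.
\end{theorem}

Condition (\ref{good}) says that the strategy is uniformly good and spends
expected time $o(N^\alpha)$ beyond the first optimal group. Theorem~1 of CFH
omits the second requirement, but Example~2 shows that it cannot always be
dropped. Uniform goodness alone gives (\ref{good}) at each $\lambda$ whose
optimal jobs lie in a single group. Under A1--A5 the proof therefore covers all
uniformly good strategies when such $\lambda$ are dense in each of
$\Theta_1,\dots,\Theta_{\ell-1}$ and $B(\theta)$.

The theorem rests on the change of measure of Lai and Robbins (1985), in the
following form. Both proofs are in the Appendix.

\begin{lemma}\label{lem:change}
Assume {\rm A3}. Let $\sigma$ be the number of steps spent in groups
$1,\dots,\ell(\lambda)$. Suppose that $A_N\in{\cal F}_\sigma$,
$P_\theta(A_N)\to1$ and $P_\lambda(A_N)=o(N^{\alpha-1})$ for all $\alpha>0$. Then
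\[
\liminf_{N\to\infty}\sum_aK_a(\theta,\lambda)E_\theta T_N(a)/\log N\ge1 .
\]
\end{lemma}

\section{Construction of asymptotically efficient strategies}

\subsection{Outline of the construction}

Let $n_0,n_1\to\infty$ be integers with $n_0=o(\log N)$ and $n_1=o(n_0)$, and
put $M=\lceil n_1\log N\rceil$. Fix a tolerance $\delta\ge0$ and a probability
measure $F$ on $\Theta$ with full support. One statistic serves for both
estimation and testing:
\begin{equation}\label{stat}
U_t(\lambda)=\prod_a\frac12\bigg(1+
\frac{\int L_a(T_t(a);\theta')\,F(d\theta')}{L_a(T_t(a);\lambda)}\bigg).
\end{equation}
A small initial sample gives a confidence set. From it we compute sample sizes
that should bring $U_t$ close to the rejection level $N$ at every relevant
alternative. A sequential test then makes up any deficit. The term $1$ in
(\ref{stat}) ensures that a long run on an uninformative job cannot erase the
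evidence supplied by other jobs.

\subsection{The strategy}

The strategy $\phi^\delta$ follows the steps below until $N$ observations have
been taken.

\medskip\noindent
1. {\it Estimation.} Observe each job of group 1 exactly $n_0$ times. At the end
of this stage let $C=\{\lambda:U_t(\lambda)<n_0\}$, or $C=\Theta$ if that set is
empty. Among the jobs that are optimal at some point of $C$, let $\wht J$ be those
in the earliest group. Call this group $\wht\ell$, and let $\wht S$ consist of all
other jobs in groups $1,\dots,\wht\ell$. Attach to each job the hypothesis
\[
H_a=\begin{cases}
\{\lambda\in\Theta(a):\Delta_b(\lambda)>\delta\mbox{ for all }b\in\wht J\}
 &\mbox{if }i(a)=\wht\ell\mbox{ and }a\notin\wht J,\\
\Theta(a)&\mbox{otherwise.}
\end{cases}
\]
Thus a rival of $\wht J$ is kept only if it might win by more than $\delta$. Let
$\Lambda$ be the closure of $\bigcup_{a\in\wht S}H_a$.

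A {\em plan} is a vector of integers $m_a\in[0,M]$, equal to $M$ on $\wht J$ and
to $0$ outside $\wht S\cup\wht J$, such that
\begin{equation}\label{plan}
\sum_am_aK_a(\theta',\lambda)\ge\log N
\qquad\mbox{for all }\theta'\in C,\ \lambda\in\Lambda.
\end{equation}
Choose a plan $m$ minimizing
$\sum_{a\in\wht S}m_a\sup_{\theta'\in C}\Delta_a(\theta')$, breaking ties
lexicographically. If there is no plan, put $m=0$. Set $k=1$.

\medskip\noindent
2. {\it Experimentation.} Take $m_a$ further observations from each job $a$ of
group $k$.

\medskip\noindent
3. {\it Testing.} Discard every job $a$ of group $k$ for which
$U_t(\lambda)\ge N$ for all $\lambda\in H_a$. Then observe each remaining job of
the group once. Repeat such rounds until no job remains.

\medskip\noindent
4. {\it Moving on.} If $k<I$, increase $k$ by one and return to step 2. If $k=I$,
spend the remaining time on any fixed job of group $I$.

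\medskip
By A5 the likelihoods are a.s.\ positive and continuous in the parameter. Each
decision is therefore determined by whether open sets of the form $\{U_t<x\}$ meet
certain nonrandom sets, and so is measurable.

\begin{theorem}\label{thm:main}
Assume {\rm A1--A5} and let $\theta\in\Theta_\ell$.

{\rm(a)} Let $\wht\theta$ maximize $\prod_{i(a)=1}L_a(n_0;\cdot)$. There is a
sequence $\rho_N\downarrow0$, not depending on $\theta$, such that
\begin{equation}\label{ep}
P_\theta\{\|\wht\theta-\theta\|\ge\rho_N/2\}=o(n_1^{-1}).
\end{equation}

{\rm(b)} If $\delta<\Delta_0(\theta)$, then $\phi^\delta$ satisfies
\begin{equation}\label{over}
\sum_{i(a)>\ell}E_\theta T_N(a)\le1 .
\end{equation}
For every sequence $\delta_N\to0$, the strategy $\phi^{\delta_N}$ is uniformly good
and satisfies {\rm(\ref{good})}.

{\rm(c)} There is a sequence $\delta_N\downarrow0$ for which $\phi^{\delta_N}$
satisfies
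\begin{equation}\label{eff}
\lim_{N\to\infty}R_N(\theta)/\log N=z(\theta,\ell).
\end{equation}
One sequence can be chosen to serve all $\theta$ in any given countable set.

{\rm(d)} The strategy $\phi^0$ satisfies {\rm(\ref{eff})} at every regular
$\theta$.
\end{theorem}

\noindent{\bf Remark 1.} The adjusted estimate of CFH lies within half the chosen
radius of $\wht\theta$. So (\ref{ep}), with radius $\rho_N$, gives their first
assertion. Our strategy does not use this estimate, and (b)--(d) do not depend on
(a).

\medskip\noindent{\bf Remark 2.} If $\Theta$ is finite or countable, (c) gives one
strategy that is efficient everywhere. Unlike CFH, we do not require
$B(\theta)\ne\emptyset$.

\medskip
The restriction in (d) loses no case in which the original assertion is true.

\begin{proposition}\label{prop:old}
Assume {\rm A1--A5}. Suppose that the estimate used by the strategy $\phi^*$ of
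{\rm CFH} identifies $\ell(\theta)$ and $J(\theta)$ with probability tending to
one. If $\phi^*$ satisfies {\rm(\ref{eff})} at $\theta$, then $\theta$ is regular.
\end{proposition}

The supposition is the purpose of the adjustment in CFH. It holds for finite
$\Theta$, and in general with the radius $\rho_N$ of (\ref{ep}).

\section{Examples}

\noindent{\bf Example 1: Multi-phase project management.} In the model of CFH,
$\theta=(u_1,\dots,u_h,v)$ ranges over
$[\underline u,\overline u]^h\times[\underline v,\overline v]$, where all bounds
are positive. Project $j$ in phase $i$ pays independent normal rewards with
standard deviation $(e^{t_iv}-1)^{-1}$ and mean $u_jt_i^2(e^{t_iv}-1)^{-1}$. The
optimal phase depends only on $v$, and $J(\theta)$ consists of the projects with
largest $u_j$. The set $B(\theta)$ is described by
\[
v'=v,\qquad u'_j=u_j\mbox{ for }j\in J(\theta),\qquad
\max_{j\notin J(\theta)}u'_j>\max_ju_j,
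\]
and $B^+(\theta)$ is obtained by writing $\ge$ for $>$. If $B(\theta)$ is nonempty,
its closure is $B^+(\theta)$. Hence $\phi^0$ is efficient at every $\theta$ with a
nonempty bad set. The same reasoning applies to the autoregressive version of this
model in CFH.

\medskip
In the next two examples there are two jobs with independent Bernoulli rewards,
and the parameter is the pair of success probabilities. These lie in $[0.2,0.9]$
and the initial laws are uniform, so A3--A5 hold with $G_a=\{0,1\}$ and $V_a=1$.
Conditions A1 and A2 are immediate. We write $\kl(p,q)$ for the Bernoulli
information number.

\medskip\noindent{\bf Example 2: A single tie.} Take one group and
\[
\Theta=\{(\tfrac12,\tfrac14),\ (\tfrac12,\tfrac12),\ (\tfrac12,\tfrac34)\},
\qquad\theta=(\tfrac12,\tfrac14).
\]
Then $B(\theta)=\{(\frac12,\frac34)\}$ and
$z(\theta,1)=1/[4\kl(\frac14,\frac34)]$. The set $B^+(\theta)$ also contains
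$(\frac12,\frac12)$, which raises the value to $1/[4\kl(\frac14,\frac12)]$. By
Proposition~\ref{prop:old}, $\phi^*$ does not satisfy (\ref{eff}). Section 6.1 of
CFH uses the optimal job to reject any point outside the bad set at which the
second job is optimal, and this is impossible for $(\frac12,\frac12)$.

Now put the second job in a group of its own, ahead of the first. Then
$z(\theta,2)=1/[4\kl(\frac14,\frac12)]$. Apply Theorem~\ref{thm:main}(c) to the
model with the point $(\frac12,\frac12)$ deleted. Every strategy has zero regret at
that point, so the resulting strategy is uniformly good on all of $\Theta$. Its
constant at $\theta$ is $1/[4\kl(\frac14,\frac34)]<z(\theta,2)$. Thus uniform
goodness alone does not imply the lower bound.

\medskip\noindent{\bf Example 3: No strategy is efficient everywhere.} Let
$q_1,q_2,\dots$ list the rationals in $[0.4,0.5]$. Take one group and
\[
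\Theta=\big\{(s,y):0.4\le s\le0.5,\ y\in\{0.2,\,s,\,0.9\}\big\}
\cup\big\{(q_n,\,q_n+0.1/n):n\ge1\big\}.
\]
This set is compact, since the added sequence accumulates only on the diagonal.
Put $\theta_s=(s,0.2)$. Its bad set contains $(s,0.9)$. It contains nothing else
if $s$ is irrational, and one further point $(s,y)$ with $y\le0.6$ if $s$ is
rational. Therefore
\[
z(\theta_s,1)=\frac{s-0.2}{\kl(0.2,0.9)}\quad(s\mbox{ irrational}),\qquad
z(\theta_s,1)\ge\frac{s-0.2}{\kl(0.2,0.6)}\quad(s\mbox{ rational}).
\]
So $s\mapsto z(\theta_s,1)$ is nowhere continuous. For any strategy,
$R_N(\theta_s)$ is a polynomial in $s$. By Baire's theorem, a pointwise limit of
continuous functions on an interval has a point of continuity. Hence no strategy
satisfies (\ref{eff}) at every $\theta_s$.

\section{Proof of asymptotic efficiency}

We prove parts (b)--(d) of Theorem~\ref{thm:main}. Fix $\theta$ and
$\delta<\Delta_0(\theta)$. We drop $\theta$ from $P$, $E$, $\ell$, $J$, $S$,
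$\Delta_a$, $\Delta_0$ and $z$, and write $K_a(\lambda)=K_a(\theta,\lambda)$.

\subsection{The test statistic}

Each observation changes one factor of $U_t(\theta)$ and preserves its conditional
mean. Thus $U_t(\theta)$ is a nonnegative martingale with $U_0(\theta)=1$, and the
maximal inequality gives
\begin{equation}\label{ville}
P\{U_t(\theta)\ge x\mbox{ for some }t\}\le1/x .
\end{equation}
The next lemma is the pathwise bound on which the proof rests.

\begin{lemma}\label{lem:path}
For each $\eps>0$ there is a random variable $W\ge0$, not depending on $N$ or on
the strategy, such that $P\{W>x\}=o(1/x)$ and, a.s.,
\begin{equation}\label{path}
\log U_t(\lambda)\ge\sum_aT_t(a)\,[I_a(\theta,\lambda)-\eps]^+-W
\qquad\mbox{for all }t\mbox{ and }\lambda .
\end{equation}
\end{lemma}

\begin{proof}
Take $\tau$ from Lemma~\ref{lem:basic}(b) with $\eps/3$ in place of $\eps$. The set
$O_a=\{\theta':I_a(\theta,\theta')<\eps/3\}$ is open and contains $\theta$, so
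$F(O_a)>0$. For $n\ge\tau$ and $\theta'\in O_a$,
\[
\log[L_a(n;\theta')/L_a(n;\lambda)]\ge n[I_a(\theta,\lambda)-\eps].
\]
Hence the factor of job $a$ in (\ref{stat}) is at least
$\frac12F(O_a)e^{n[I_a(\theta,\lambda)-\eps]}$ when $n=T_t(a)\ge\tau$. It is always
at least $\frac12$. So we may take
$W=\sum_a\{\log[2/F(O_a)]+\tau\max_\lambda I_a(\theta,\lambda)\}$.
\end{proof}

\subsection{The testing stage}

Whatever the outcome of step 1, we have $\theta\in H_b$ for some $b\in J$. This is
clear if $\wht\ell\ne\ell$ or if $\wht J$ meets $J$. Otherwise $\wht J\subset S$,
and it follows from $\delta<\Delta_0$. On the event
${\cal E}=\{U_t(\theta)<N\mbox{ for all }t\}$ this job $b$ is never discarded, so
the strategy does not pass group $\ell$. By (\ref{ville}), $NP({\cal E}^c)\le1$.
This proves (\ref{over}). If $S$ is empty, it also gives $R_N=O(1)$ and $z=0$, so
we assume $S\ne\emptyset$ from now on.

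There is a constant $c\in(0,1]$ such that
\begin{equation}\label{info}
\max\{K_a(\lambda),K_b(\lambda)\}\ge2c
\qquad\mbox{for all }a\in S,\ b\in J,\ \lambda\in\Theta(a).
\end{equation}
For $i(a)<\ell$ this is A2. For $i(a)=\ell$, the set $\Theta(a)$ lies in the compact
set $\{\mu_a\ge\mu_b\}$. There $I_a(\theta,\cdot)$ and $I_b(\theta,\cdot)$ cannot
both vanish, because $\mu_a(\theta)<\mu_b(\theta)$, and continuity gives
(\ref{info}). In particular $w_a=1/c$ satisfies (\ref{lp}), so $z<\infty$.

Fix $\eps\in(0,c]$. Define the {\em deficit} $D$ to be the least nonnegative number
such that
\[
\sum_{a'}m_{a'}[K_{a'}(\lambda)-\eps]^+\ge\log N-D
\qquad\mbox{for all }\lambda\in\textstyle\bigcup_{a\in S}H_a .
\]
Clearly $D\le\log N$. Suppose that ${\cal E}$ occurs and that $a\in S$ survives the
check made after $r$ complete rounds of testing in its group. Then
$U_t(\lambda)<N$ for some $\lambda\in H_a$. By this time the plan has been carried
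out in all groups up to $i(a)=\ell(\lambda)$. Job $a$ has been observed $r$ more
times, and so has the surviving job $b$ if $i(a)=\ell$. By (\ref{path}) and
(\ref{info}),
\[
\log N>\log U_t(\lambda)\ge\log N-D+cr-W .
\]
Thus on ${\cal E}$ job $a$ receives at most $\min\{N,\,1+(D+W)/c\}$ observations in
testing. Now $E\min(W,N)=\int_0^NP\{W>x\}\,dx=o(\log N)$. The estimation stage
costs $O(n_0)$ and the event ${\cal E}^c$ costs $O(1)$. Therefore, with
$c_1=c^{-1}\sum_{a\in S}\Delta_a$,
\begin{equation}\label{master}
R_N\le E\Big[\sum_{a\in S}\Delta_am_a+c_1D\Big]+o(\log N),
\end{equation}
where the last term is uniform in $\delta<\Delta_0$.

The bracket in (\ref{master}) is always $O(n_1\log N)$. Hence $R_N=o(\log^2N)$
whenever $\delta_N\to0$. Together with (\ref{over}), this proves part (b).

\subsection{The estimation and experimentation stages}

Now hold $\delta$ fixed, and suppose that either $\delta>0$ or $\theta$ is regular.
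Let $0<\eta<1$. We show that, outside an event of probability $O(1/n_0)$, the plan
costs at most $(z+\eta)\log N$ and leaves a deficit of at most $2\eta\log N$.

\medskip\noindent{\it The confidence set.} For $\rho>0$ let
${\cal G}=\{\theta\in C\subset{\cal N}_\rho(\theta)\}$. By A2 and compactness,
$\max_{i(a)=1}I_a(\theta,\cdot)\ge2c'$ outside ${\cal N}_\rho(\theta)$, for some
$c'>0$. Apply (\ref{ville}), and Lemma~\ref{lem:path} with $c'$ in place of $\eps$,
to get
\begin{equation}\label{pilot}
P({\cal G}^c)\le1/n_0+P\{W>c'n_0-\log n_0\}=O(1/n_0).
\end{equation}
Take $\rho$ so small that every job that is not optimal at $\theta$ is not optimal
anywhere in ${\cal N}_\rho(\theta)$. On ${\cal G}$ we then have $\wht\ell=\ell$,
$\wht J=J$ and $\wht S=S$. So $\Lambda$ equals a fixed compact set, which we
continue to call $\Lambda$. Put
\[
\Lambda^0=\{\lambda\in\Lambda:K_b(\lambda)=0\mbox{ for all }b\in J\}.
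\]
A point $\lambda\in\Lambda$ outside $\Theta_{<\ell}$ is a limit of points of some
$H_a$ with $a\in S$ and $i(a)=\ell$. Hence $a\in J(\lambda)$, and
$\Delta_b(\lambda)\ge\delta$ for all $b\in J$. It follows that
$\Lambda^0\subset\Theta_{<\ell}\cup B^+(\theta)$, and that
$\Lambda^0\subset\Theta_{<\ell}\cup B(\theta)$ if $\delta>0$.

\medskip\noindent{\it The cost.} In either case, slightly enlarging a nearly optimal
solution of the linear program gives $w_a\ge0$ with
\[
\sum_{a\in S}\Delta_aw_a<z+\eta,\qquad
\sum_{a\in S}w_aK_a(\lambda)>1\quad\mbox{on }\Lambda^0 .
\]
By lower semicontinuity the sets
\[
\Big\{(\theta',\lambda):\sum_{a\in S}w_aK_a(\theta',\lambda)
+q\sum_{b\in J}K_b(\theta',\lambda)>1\Big\},\qquad q=1,2,\dots,
\]
are open. They increase with $q$ and cover the compact set
$\{\theta\}\times\Lambda$. So one of them contains
${\cal N}_\rho(\theta)\times\Lambda$ if $\rho$ is small. Fix such a $\rho$, small
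enough also that
$\sum_{a\in S}w_a\sup_{\theta'\in{\cal N}_\rho(\theta)}\Delta_a(\theta')<z+\eta$.

Since $n_1\to\infty$, the choice $\lceil w_a\log N\rceil$ for $a\in S$ is a plan on
${\cal G}$ for all large $N$. The selected plan is no more expensive, and
$\theta\in C$. Hence on ${\cal G}$,
\begin{equation}\label{cost}
\sum_{a\in S}\Delta_am_a\le(z+\eta)\log N,\qquad
\sum_{a\in S}m_a\le\kappa\log N,\qquad\kappa=(z+1)/\Delta_0 .
\end{equation}

\medskip\noindent{\it The deficit.} Let $O$ be the set of $\lambda$ for which there
is a $\lambda'\in\Lambda^0$ with $K_a(\lambda)>K_a(\lambda')-\eta/\kappa$ for all
$a\in S$. It is open and contains $\Lambda^0$. On the compact set
$\Lambda\setminus O$ the lower semicontinuous function $\max_{b\in J}K_b$ is
positive. It is therefore at least $2\eps$ there, for some positive
$\eps\le\min(c,\eta/\kappa)$. Use this $\eps$ to define $D$, and suppose that
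${\cal G}$ occurs.

If $\lambda\in\Lambda\setminus O$, one job of $J$ contributes at least $M\eps$ to
$\sum_am_a[K_a(\lambda)-\eps]^+$, and $M\eps\ge\log N$ for large $N$. If
$\lambda\in O$, apply (\ref{plan}) at $(\theta,\lambda')$, where only jobs of $S$
contribute. With (\ref{cost}) this gives
\[
\sum_am_a[K_a(\lambda)-\eps]^+\ge\sum_{a\in S}m_a[K_a(\lambda')-2\eta/\kappa]
\ge(1-2\eta)\log N .
\]
Thus $D\le2\eta\log N$ on ${\cal G}$ for all large $N$.

\subsection{Completion of the proof}

By (\ref{pilot}), the event ${\cal G}^c$ contributes
$O(n_0^{-1}n_1\log N)=o(\log N)$ to (\ref{master}). Hence
$R_N\le[z+\eta+2c_1\eta+o(1)]\log N$. As $c_1$ does not depend on $\eta$,
\begin{equation}\label{upper}
\limsup_{N\to\infty}R_N(\theta)/\log N\le z(\theta,\ell)
\end{equation}
for each fixed $\delta\in(0,\Delta_0)$, and for $\delta=0$ if $\theta$ is regular.
Part (b) and Theorem~\ref{thm:lower} now give (d).

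For (c), let $\theta_1,\theta_2,\dots$ be given. By (\ref{upper}) there are
$N_1<N_2<\cdots$ such that $\phi^{1/h}$ satisfies
\[
R_N(\theta_j)\le[z(\theta_j,\ell(\theta_j))+1/h]\log N
\]
whenever $N\ge N_h$, $j\le h$ and $1/h<\Delta_0(\theta_j)$. Put $\delta_N=1/h$ for
$N_h\le N<N_{h+1}$. Then (\ref{upper}) holds at every $\theta_j$, and part (b) and
Theorem~\ref{thm:lower} give (\ref{eff}). \qed

\section{Appendix}

\subsection{Sums along a Markov chain}

Fix a job and drop its index. For a function $f(x,y)$, write $\pi^\theta f$ for the
stationary mean of $f(X_0,X_1)$, and put
$Y_n(f)=\sum_{t=1}^n[f(X_{t-1},X_t)-\pi^\theta f]$. The method below is standard;
see Nummelin (1984) for the residual kernel, and Glynn and Meyn (1996) and Glynn,
Lin and Liu (2025) for related bounds.

\begin{lemma}\label{lem:chain}
Assume {\rm A3--A4}. Let the initial law $\nu$ satisfy $\nu(V)<\infty$, and suppose
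that $E_{\theta,x}f^2(X_0,X_1)\le qV(x)$ for all $x$. Then
\begin{equation}\label{second}
\pi^\theta(V)\le c_0,\qquad EY_n^2(f)\le c_0\,\nu(V)\,qn,
\end{equation}
where $c_0$ does not depend on $\theta,\nu,f,q$ or $n$. Moreover, for each $\eps>0$,
\begin{equation}\label{tail}
P\{|Y_n(f)|>\eps n\mbox{ for some }n\ge m\}=o(1/m).
\end{equation}
\end{lemma}

\begin{proof}
Let $\wtd P(x,\cdot)=P^\theta(x,\cdot)-\alpha\one_G(x)\varphi$, a nonnegative kernel
of mass at most one. Put $v=(V+b_0/\alpha)^{1/2}$ and
$\gamma=[1-\beta/(1+b_0/\alpha)]^{1/2}<1$. By A4 and Jensen's inequality,
\[
\wtd Pv^2\le v^2-\beta V\le\gamma^2v^2,\qquad\wtd Pv\le\gamma v .
\]
Also $\varphi(V)<\infty$, since $\alpha\varphi\le P^\theta(x,\cdot)$ for $x\in G$.
Write $\pi=\pi^\theta$. Stationarity reads $\pi=\pi\wtd P+s\varphi$, where
$s=\alpha\pi(G)\le1$. Iterating, and using $\wtd P^n1\le\min(1,\gamma^nv)\to0$, we
get $\pi=s\sum_{k\ge0}\varphi\wtd P^k$. Hence $s>0$ and
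$\pi(v^2)\le\varphi(v^2)/(1-\gamma^2)$. Similarly, the measure
$\Gamma=\sum_{k\ge0}(\nu+\varphi)\wtd P^k$ satisfies
$\Gamma(v^2)\le(\nu+\varphi)(v^2)/(1-\gamma^2)$. It dominates the law of every
$X_t$, by induction, because $\nu\le\Gamma$ and $\Gamma\wtd P+\varphi\le\Gamma$.

Let $\bar f(x)=E_{\theta,x}f(X_0,X_1)-\pi f$ and $u=\sum_{k\ge0}\wtd P^k\bar f$. Both
are bounded by a constant times $\sqrt q\,v$. Integrating $u-\wtd Pu=\bar f$ against
$\pi$ gives $s\varphi(u)=0$, so $u-P^\theta u=\bar f$. Therefore
\[
Y_n(f)=\sum_{t=1}^nd_t+u(X_0)-u(X_n),\qquad
d_t=f(X_{t-1},X_t)-\pi f+u(X_t)-u(X_{t-1}).
\]
The $d_t$ are martingale differences, and $E_{\theta,x}d_1^2$ is at most a constant
times $qV(x)$. Domination by $\Gamma$ now gives (\ref{second}).

It suffices to prove the bound (\ref{tail}) for each term of this decomposition.
For $u(X_n)$, and likewise for $u(X_0)$, the probability is at most
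\[
\sum_{n\ge m}\Gamma\{|u|>\eps n\}
\le\frac2{\eps^2m}\int_{\{|u|>\eps m\}}u^2\,d\Gamma=o(1/m).
\]
Write $d_t=d_t'+d_t''$, where $d_t'$ is $d_t\one_{\{|d_t|\le h\}}$ minus its
conditional mean. By the Azuma--Hoeffding inequality,
$P\{|\sum_{t\le n}d_t'|>\eps n\}\le2e^{-\eps^2n/(8h^2)}$, and the sum of these bounds
over $n\ge m$ is $o(1/m)$. Next,
\[
E(d_t'')^2\le e_h:=\int E_{\theta,x}\big[d_1^2\one_{\{|d_1|>h\}}\big]\,\Gamma(dx),
\]
and $e_h\to0$ as $h\to\infty$. Doob's inequality on the blocks
$2^jm\le n<2^{j+1}m$ bounds the probability for $\sum_{t\le n}d_t''$ by
$4e_h/(\eps^2m)$. Let $m\to\infty$ and then $h\to\infty$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:basic}}

Let $\omega_r(x,y)=\sup\{|\xi(x,y;\lambda,\lambda')|:\|\lambda-\lambda'\|<r\}$ and
$\omega=\omega_\infty$. By A5 and the compactness of $\Theta$, we have
$\omega_r\downarrow0$ as $r\downarrow0$, and for each $\theta$ there is a $q$ with
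\begin{equation}\label{env}
E_{\theta,x}\,\omega^2(X_0,X_1)\le qV(x)\qquad\mbox{for all }x .
\end{equation}
So $\pi^\theta\omega_r\downarrow0$ by dominated convergence. Since
$|I(\theta,\lambda)-I(\theta,\lambda')|\le\pi^\theta\omega_r$ when
$\|\lambda-\lambda'\|<r$, the function $I(\theta,\cdot)$ is continuous.

Cover $\Theta$ by finitely many balls ${\cal N}_r(\lambda_j)$. Comparing $\lambda$
with the center of a ball that contains it gives
\begin{equation}\label{net}
\sup_\lambda\Big|\log\frac{L(n;\theta)}{L(n;\lambda)}-nI(\theta,\lambda)\Big|
\le\max_j|Y_n(\xi(\cdot\,;\theta,\lambda_j))|+|Y_n(\omega_r)|
+2n\pi^\theta\omega_r .
\end{equation}
Choose $r$ with $\pi^\theta\omega_r\le\eps/4$ for every job. Let $\tau-1$ be the last
$n$ at which one of these finitely many sums, for any job, exceeds $\eps n/4$ in
absolute value, with $\tau=1$ if there is none. Part (b) follows from (\ref{tail}).

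It remains to prove lower semicontinuity. First, $\theta\mapsto\pi^\theta f$ is
continuous for bounded $f$. Indeed, for a fixed starting point $x$, the function
$\theta\mapsto n^{-1}E_{\theta,x}\sum_{t\le n}f(X_{t-1},X_t)$ is continuous by
Scheff\'e's lemma, and it converges to $\pi^\theta f$ uniformly by (\ref{second}).
Now let $(\theta_n,\lambda_n)\to(\theta,\lambda)$. Let $k_n(x)$ be the
Kullback--Leibler divergence of $P^{\theta_n}(x,\cdot)$ from
$P^{\lambda_n}(x,\cdot)$, and $k(x)$ the same quantity for $(\theta,\lambda)$.
Fatou's lemma, applied to the nonnegative integrand $p\log(p/p')-p+p'$, gives
$\liminf k_n\ge k$. With $f_m=\min(m,\inf_{n\ge m}k_n)$,
\[
\liminf_nI(\theta_n,\lambda_n)\ge\lim_n\pi^{\theta_n}f_m=\pi^\theta f_m .
\]
As $m\to\infty$, the right side increases to a limit that is at least
$\pi^\theta k=I(\theta,\lambda)$. \qed

\subsection{Proof of Theorem \ref{thm:main}(a)}

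For $q=1,2,\dots$, let $\Theta^{(q)}$ be the set of $\theta$ that satisfy (\ref{env})
for every job. These sets increase to $\Theta$. On $\Theta^{(q)}$,
\[
\pi^\theta\omega_r\le\pi^\theta\min(\omega_r,h)+c_0q/h .
\]
The first term is continuous in $\theta$ and decreases to zero with $r$, uniformly
by Dini's theorem. Hence $\pi^\theta\omega_r\to0$ uniformly on $\Theta^{(q)}$.

By A2 and lower semicontinuity, $\sum_{i(a)=1}I_a(\theta,\lambda)\ge\eps_q>0$
whenever $\|\theta-\lambda\|\ge1/q$. If $\|\wht\theta-\theta\|\ge1/q$, the left sides
of (\ref{net}) for the jobs of group 1, with $n=n_0$, therefore sum to at least
$\eps_qn_0$. Choose $r$ so that the last terms of (\ref{net}) sum to at most
$\eps_qn_0/2$ throughout $\Theta^{(q)}$. The numbers $\nu_a^\theta(V_a)$ are bounded
in $\theta$, so (\ref{second}) and Chebyshev's inequality give a constant $C_q$ with
\[
P_\theta\{\|\wht\theta-\theta\|\ge1/q\}\le C_q/n_0
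\qquad\mbox{for all }\theta\in\Theta^{(q)} .
\]
Let $q_N\uparrow\infty$ so slowly that $C_{q_N}n_1/n_0\to0$, and put
$\rho_N=2/q_N$. \qed

\subsection{Proofs of Lemma \ref{lem:change} and Theorem \ref{thm:lower}}

We use two facts about a positive Harris chain with any initial law. Averages of an
integrable function of consecutive states converge a.s.\ to its stationary mean, and
a set of stationary measure zero is visited only finitely often a.s. See Meyn and
Tweedie (1993), Theorem 17.0.1 and Proposition 4.2.3. They imply that, for $\eps>0$,
\[
\sup_n\Big\{\log\frac{L_a(n;\theta)}{L_a(n;\lambda)}
-(1+\eps)nI_a(\theta,\lambda)\Big\}<\infty\qquad P_\theta\mbox{-a.s.}
\]
The first fact gives this when $I_a(\theta,\lambda)>0$. When $I_a(\theta,\lambda)=0$,
the two kernels agree outside a $\pi_a^\theta$-null set and the second fact applies.

Let $Z$ be the log likelihood ratio of $P_\theta$ to $P_\lambda$ on
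${\cal F}_\sigma$. Then $Z\le(1+\eps)\sum_aK_a(\theta,\lambda)T_N(a)+Z_0$, where
$Z_0$ is a.s.\ finite and does not depend on $N$. On the other hand,
\[
P_\theta\{Z\le(1-\eps)\log N\}\le P_\theta(A_N^c)+N^{1-\eps}P_\lambda(A_N)\to0 .
\]
So $(1+\eps)\sum_aK_a(\theta,\lambda)T_N(a)\ge(1-2\eps)\log N$ with probability
tending to one. Taking expectations and letting $\eps\downarrow0$ proves
Lemma~\ref{lem:change}. The argument applies equally along a subsequence.

For Theorem~\ref{thm:lower} we may assume that the lower limit is finite. Pass to a
subsequence that attains it and along which $E_\theta T_N(a)/\log N\to w_a$ for all
$a\in S(\theta)$. Let $\lambda\in\Theta_{<\ell}\cup B(\theta)$, and put
$A_N=\{\sum_{a\in J(\lambda)}T_N(a)\le N/2\}$. Since $J(\lambda)\subset S(\theta)$,
Markov's inequality and (\ref{good}) verify the hypotheses of
Lemma~\ref{lem:change}. Also $K_a(\theta,\lambda)=0$ for $a\notin S(\theta)$. Thus $w$
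satisfies (\ref{lp}), and the lower limit is at least
$\sum_{a\in S(\theta)}\Delta_a(\theta)w_a\ge z(\theta,\ell)$. \qed

\subsection{Proof of Proposition \ref{prop:old}}

We need three features of $\phi^*$.
\begin{itemize}
\item[(i)] It discards job $a$ only after a mixture likelihood ratio against
$\lambda$ has reached $N$ for every $\lambda\in\Theta(a)$. It leaves a group only when
all jobs of the group are discarded.
\item[(ii)] Its testing rounds have length $O(n_1)$ and include every surviving job of
the current group.
\item[(iii)] If $\ell$ and $J(\theta)$ are identified correctly, it processes jobs of
$J(\theta)$ only in the estimation stage and in the testing rounds of group $\ell$.
\end{itemize}
Let $\lambda\in\Theta_{<\ell}\cup B^+(\theta)$. Choose
$a\in J(\lambda)\cap S(\theta)$, and let $A_N$ be the event that $a$ is discarded. By
(i) and the maximal inequality, $P_\lambda(A_N)\le1/N$. If identification is correct
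and $A_N$ fails, then (i)--(iii) show that at least a constant times $N/n_1$
observations go to jobs of $S(\theta)$. Since $R_N(\theta)=O(\log N)$, it follows that
$P_\theta(A_N)\to1$.

By Lemma~\ref{lem:change}, any limit point $w$ of
$(E_\theta T_N(a)/\log N)_{a\in S(\theta)}$ therefore satisfies (\ref{lp}) with
$B^+(\theta)$ in place of $B(\theta)$. Its cost is at most $z(\theta,\ell)$ by
(\ref{eff}). Hence $\theta$ is regular. \qed

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}
\setlength{\itemsep}{0pt}}\small

\item Agrawal, R., Teneketzis, D. and Anantharam, V. (1989). Asymptotically efficient
adaptive allocation schemes for controlled i.i.d.\ processes: finite parameter space.
{\it IEEE Trans. Automat. Control} {\bf 34}, 258--267.

\item {\it Asymptotically optimal regret in stochastic bandits via log-optimal
asymptotic e-values} (2026). Preprint, arXiv:2612.15875.

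\item Boone, V. (2025). Asymptotically optimal regret in communicating Markov decision
processes. arXiv:2505.18064.

\item Chan, H. P., Fuh, C.-D. and Hu, I. (2006). Multi-armed bandit problem with
precedence relations. {\it IMS Lecture Notes Monogr. Ser.} {\bf 52}, 223--235.

\item Chan, H. P., Fuh, C.-D. and Hu, I. (2007). Optimal strategies for a class of
sequential control problems with precedence relations. {\it Ann. Statist.} {\bf 35},
1722--1748. arXiv:math/0609431.

\item Combes, R., Magureanu, S. and Proutiere, A. (2017). Minimal exploration in
structured stochastic bandits. arXiv:1711.00400.

\item Dong, K. and Ma, T. (2022). Asymptotic instance-optimal algorithms for
interactive decision making. arXiv:2206.02326.

\item Fuh, C.-D. and Hu, I. (2000). Asymptotically efficient strategies for a
stochastic scheduling problem with order constraints. {\it Ann. Statist.} {\bf 28},
1670--1695.

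\item Glynn, P. W., Lin, N. and Liu, Y. (2025). Computable bounds on the solution to
Poisson's equation for general Harris chains. arXiv:2504.01703.

\item Glynn, P. W. and Meyn, S. P. (1996). A Liapounov bound for solutions of the
Poisson equation. {\it Ann. Probab.} {\bf 24}, 916--931.

\item Graves, T. L. and Lai, T. L. (1997). Asymptotically efficient adaptive choice of
control laws in controlled Markov chains. {\it SIAM J. Control Optim.} {\bf 35},
715--743.

\item Hu, I. and Wei, C. Z. (1989). Irreversible adaptive allocation rules.
{\it Ann. Statist.} {\bf 17}, 801--823.

\item Kaufmann, E. and Koolen, W. M. (2021). Mixture martingales revisited with
applications to sequential tests and confidence intervals. {\it J. Mach. Learn. Res.}
{\bf 22}. arXiv:1811.11419.

\item Lai, T. L. (1981). Asymptotic optimality of invariant sequential probability
ratio tests. {\it Ann. Statist.} {\bf 9}, 318--333.

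\item Lai, T. L. and Robbins, H. (1985). Asymptotically efficient adaptive allocation
rules. {\it Adv. in Appl. Math.} {\bf 6}, 4--22.

\item Lattimore, T. and Szepesv\'ari, C. (2017). The end of optimism? An asymptotic
analysis of finite-armed linear bandits. {\it Proc. Mach. Learn. Res.} {\bf 54},
728--737.

\item Meyn, S. P. and Tweedie, R. L. (1993). {\it Markov Chains and Stochastic
Stability}. Springer, London.

\item Nummelin, E. (1984). {\it General Irreducible Markov Chains and Non-negative
Operators}. Cambridge Univ. Press.

\item Robbins, H. (1970). Statistical methods related to the law of the iterated
logarithm. {\it Ann. Math. Statist.} {\bf 41}, 1397--1409.

\end{list}
\end{document}
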